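\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{xspace}
\usepackage{fullpage}

\renewcommand{\phi}{\varphi}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\field}{\mathbb{F}}
\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\ap}{\mathrm{AP}}
\newcommand{\fol}{\ensuremath{\mathrm{FO}[<]}\xspace}
\newcommand{\fole}{\ensuremath{\mathrm{FO}[<,E]}\xspace}
\newcommand{\hl}[1]{\ensuremath{\mathrm{HyperLTL}_{#1}}}
\newcommand{\hf}[1]{\ensuremath{\mathrm{HyperFO}_{#1}}}
\newcommand{\tl}{\ensuremath{\mathrm{TL}(\mathcal{O})}\xspace}
\newcommand{\X}{\mathbf{X}\,}
\newcommand{\U}{\mathbin{\mathbf{U}}}
\newcommand{\sU}{\mathbin{\mathbf{U}^{+}}}
\newcommand{\sS}{\mathbin{\mathbf{S}^{+}}}
\newcommand{\sF}{\mathbf{F}^{+}}
\newcommand{\sP}{\mathbf{P}^{+}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\excl}{\mathrm{Excl}}
\newcommand{\rec}{\mathrm{Rec}}
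\newcommand{\dep}{\mathrm{Dep}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\first}{\mathrm{first}}

\title{The Temporal Dimension of Hyperproperties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Kamp's theorem identifies linear-time temporal logic with the first-order logic of order. For hyperproperties, which are properties of sets of traces, Finkbeiner and Zimmermann identified HyperLTL with a proper fragment of the first-order logic \fole. They asked whether some temporal logic matches all of \fole.

We show that their theorem is the lowest level of an infinite hierarchy of Kamp theorems, indexed by the number of points in time at which a formula is evaluated. The hierarchy exhausts \fole and is strict at every level: stating that any $k$ points in time are covered by a single trace requires level exactly~$k$, however many trace variables are used. As a consequence, no temporal logic with finitely many modalities, of any finite dimension, is expressively equivalent to \fole. In dimension one, infinitely many modalities do not suffice either.
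\end{abstract}


\section{Introduction}
\label{sec_intro}

Linear-time temporal logic (LTL) owes much of its standing to Kamp's theorem~\cite{Kamp68,GPSS80}: a fixed, finite stock of modalities has exactly the expressive power of \fol, the first-order logic of order. A first-order specification may mention any number of points in time, yet it can always be rewritten so that only one of them, the present, has to be remembered.

Many requirements, notably those on information flow, constrain the set of all traces of a system instead of each trace separately. They are known as \emph{hyperproperties}~\cite{CS10}, and are commonly specified in HyperLTL~\cite{CFKMRS14}, which puts trace quantifiers in front of an LTL formula. Finkbeiner and Zimmermann~\cite{FZ17} introduced the corresponding first-order logic \fole, whose predicate~$E$ synchronizes positions on different traces. Their main theorem states that HyperLTL is equivalent to a fragment HyperFO of \fole. The fragment is proper, by a result of Bozzelli et al.~\cite{BMP15}. They left it open to find a temporal logic equivalent to the full logic, and suggested epistemic logics such as KLTL, and HyperLTL with past operators, as candidates.

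The logics that have since been compared with \fole miss it on one side or the other. KLTL is strictly weaker~\cite{FS25}. HyperQPTL~\cite{CFHH19} and generalized HyperLTL with stuttering and contexts~\cite{BBST24} are strictly stronger. Is there a right set of modalities that has not been found yet?

We show that no finite set is right, and we determine what takes its place. The relevant resource is the \emph{dimension} of a logic, i.e., the number of points in time at which a formula is evaluated. Let \hl{0} be HyperLTL, let \hl{1} be HyperLTL with past operators and freely nested trace quantifiers, and let \hl{d} have, in addition, $d-1$ markers that can be placed on the time line. In Section~\ref{sec_kamp}, we prove that \hl{d} is equivalent to a syntactic fragment \hf{d} of \fole, and that these fragments exhaust \fole (Theorem~\ref{thm_kamp}). The theorem of Finkbeiner and Zimmermann is the case~$d=0$.

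Our main result, Theorem~\ref{thm_strict} in Section~\ref{sec_limits}, is that every level is needed. Consider the sentence
\begin{equation}
\label{eq_cov}
\cov_k \;=\; \forall x_1 \cdots \forall x_k.\ \exists \pi.\ P_a(\pi,x_1) \wedge \cdots \wedge P_a(\pi,x_k),
\end{equation}
which says that for any $k$ points in time, there is a trace on which $a$ holds at all of them. It is expressible at level~$k$ and not at level~$k-1$, even over finite sets of eventually constant traces. We deduce that no finite set of modalities of any finite dimension yields a logic equivalent to \fole, where a modality may be an arbitrary operation on sets of tuples of time points (Theorem~\ref{thm_nobasis}). We also locate the point at which Kamp's theorem breaks down. If trace quantifiers see at most one free time variable, then until and since suffice. If they see two, then no level of the hierarchy suffices (Theorem~\ref{thm_width}).

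The difficulty in these lower bounds is that time is discrete and ordered, while trace variables are available in unlimited supply and can often stand in for time variables. We therefore work with sets that contain very few traces compared to their length. Over such sets, a sentence of level~$d$ yields bounded-depth circuits whose size has an exponent close to~$d$, and we can apply a circuit lower bound.

Several ingredients are due to others. The encoding of positions by propositions that hold exactly once is familiar from hybrid logic~\cite{BS95} and was used by Coenen et al.~\cite{CFHH19} to embed \fole into HyperQPTL. The argument for level one of Theorem~\ref{thm_kamp} follows an idea of Hodkinson et al.~\cite{HWZ00} for first-order temporal logic. The separation of levels zero and one is essentially that of~\cite{BMP15}. The separation of levels one and two is the counterpart of a theorem of Abiteboul et al.~\cite{AHV99} on temporal databases. In the database setting, further incompleteness results are due to Toman and Niwi\'nski~\cite{TN96} and, for connectives of higher dimension, to Toman~\cite{Toman03}. We are not aware of an earlier separation of the higher levels over sets of traces.

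Proving lower bounds on the number of variables over ordered structures by way of circuits is due to Rossman~\cite{Rossman08}, whose method was developed further in~\cite{Amano10,LRR17}. His theorem counts all variables, whereas we must count time variables only. The negation of $\cov_k$ is the $k$-Orthogonal Vectors problem, for which Choudhury et al.~\cite{CLSS26} recently proved that bounded-depth circuits need size $N^{k-\varepsilon}$ on $N$ vectors of dimension~$N^{\varepsilon}$; see also~\cite{Chukhin26,Lin26}. Our Lemma~\ref{lem_lower} is a bound of this kind, and we claim no new circuit lower bound. We need it for one particular function, so the appendix gives a short proof by Rossman's method.


\section{HyperLTL and First-order Logic}
\label{sec_prelim}

We write $[n]$ for $\set{1,\ldots,n}$. Given a finite set~$\ap$ of atomic propositions, a trace is a sequence $t \in (2^{\ap})^\omega$ with positions $0,1,2,\ldots$. Sets of traces are always nonempty. Two sentences are equivalent if they are satisfied by the same sets of traces.

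A HyperLTL sentence has the form $Q_1\pi_1 \cdots Q_n\pi_n.\ \psi$, where $Q_i \in \set{\exists,\forall}$ and $\psi$ is an LTL formula, built with Boolean connectives (including $\top$), $\X$and $\U$ from atoms~$a_{\pi_i}$. The quantifiers range over the given set~$T$ of traces, the atom $a_\pi$ holds at the positions where $a$ holds on the trace assigned to~$\pi$, and $\psi$ is evaluated at position~$0$.

The logic \fole is first-order logic over the universe $T \times \nats$. Here, $(t,i) < (t',i')$ holds if $t=t'$ and $i<i'$, the relation $E$ holds between these elements if $i=i'$, and $P_a$ holds at $(t,i)$ if $a \in t(i)$. It is convenient to separate the two components, as in hypertrace logic~\cite{BFHNC22,CHC25}. A \emph{two-sorted formula} has trace variables~$\pi$ ranging over~$T$ and time variables~$x,y$ ranging over~$\nats$. It is built from the atoms $P_a(\pi,x)$, $x<y$ and $x=y$ with Boolean connectives and the quantifiers $\exists\pi$ and~$\exists x$. Universal quantifiers are abbreviations, and so are $\first(x) = \neg\exists y.\ y<x$ and
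\[
\pi \approx \pi' \;=\; \forall x.\ \textstyle\bigwedge_{a\in\ap} (P_a(\pi,x) \leftrightarrow P_a(\pi',x)).
\]

The two presentations are equally expressive. In one direction, split each variable~$v$ into a pair $(\pi_v,x_v)$, and translate $v<w$ to $\pi_v\approx\pi_w \wedge x_v<x_w$, equality likewise, $E(v,w)$ to $x_v=x_w$, and $P_a(v)$ to $P_a(\pi_v,x_v)$. In the other, represent a trace by any element on it and a time point by any element at that level. Then $x=y$ becomes $E(x,y)$, the atom $x<y$ becomes $\exists w.\ x<w \wedge E(w,y)$, and $P_a(\pi,x)$ becomes $\exists w.\ (w \le \pi \vee \pi<w) \wedge E(w,x) \wedge P_a(w)$. From now on, we identify \fole with its two-sorted presentation.

We use Kamp's theorem in two forms. Both concern \fol, the first-order logic of $(\nats,<)$ with unary predicates. The strict until $\phi \sU \psi$ holds at~$i$ if $\psi$ holds at some $j>i$ and $\phi$ holds at all positions strictly between $i$ and~$j$. The strict since $\phi \sS \psi$ is defined in the same way with $j<i$.
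\begin{description}
\item[(K1)] For every \fol formula with at most one free variable, there is a formula built from its predicates with Boolean connectives, $\sU$ and~$\sS$ that holds at the same positions of every trace~\cite{Kamp68}.
\item[(K2)] For every \fol sentence, there is an LTL formula that holds at position~$0$ of exactly the traces satisfying the sentence~\cite{GPSS80}.
\end{description}


\section{Kamp's Theorem at Every Level}
\label{sec_kamp}

Let \hl{0} be HyperLTL. For $d \ge 1$, the formulas of \hl{d} are generated by
\[
\phi \;::=\; \top \mid a_\pi \mid m \mid \neg\phi \mid \phi\vee\phi \mid \phi\sU\phi \mid \phi\sS\phi \mid \exists\pi.\ \phi \mid \exists m.\ \phi,
\]
where $m$ ranges over the $d-1$ \emph{markers} $m_1,\ldots,m_{d-1}$. Markers may be requantified, and the number of trace variables is not restricted. A formula is evaluated with respect to a set~$T$ of traces, a trace assignment~$\Pi$, a map~$\mu$ from markers to positions, and a current position~$i$. The atom~$m$ holds if $\mu(m)=i$. The quantifier $\exists\pi$ reassigns $\pi$ to some trace of~$T$, the quantifier $\exists m$ reassigns $m$ to some position, and neither changes~$i$. A sentence has no free trace variables or markers, and is evaluated at $i=0$.

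We abbreviate $\sF\phi = \top\sU\phi$ and $\sP\phi = \top\sS\phi$, as well as $\Diamond\phi = \sP\phi\vee\phi\vee\sF\phi$ and $\Box\phi=\neg\Diamond\neg\phi$. Since $\X$and $\U$ are definable from~$\sU$, each level subsumes the previous one.

\begin{example}\label{ex_levels}\hfill
\begin{enumerate}
\item \hl{1} contains HyperLTL with past operators, whether or not quantifiers are allowed below temporal operators. It also subsumes KLTL under synchronous perfect recall, with or without past operators. If $o(\pi,\pi')$ says that two traces currently yield the same observation, then the agent knows $\phi$ on~$\pi$ if $\forall\pi'.\ (o(\pi,\pi') \wedge \neg\sP\neg o(\pi,\pi')) \rightarrow \phi(\pi')$.
\item The property $\cov_k$ from (\ref{eq_cov}) is expressed by the \hl{k} sentence
\[
\forall m_1\cdots\forall m_{k-1}.\ \Box\,\exists\pi.\ a_\pi \wedge \textstyle\bigwedge_{j<k}\Diamond(m_j\wedge a_\pi).
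\]
\end{enumerate}
\end{example}

On the first-order side, we do not bound the number of time variables. We only bound how many of them are visible where a new trace or marker is chosen. For $d\ge1$, call the time variables $m_1,\ldots,m_{d-1}$ \emph{global} and all others \emph{local}. A quantifier is \emph{major} if it binds a trace variable or a global variable. The fragment \hf{d} consists of the formulas in which every subformula that begins with a major quantifier has at most one free local variable. The fragment \hf{0} consists of the formulas in which no subformula that begins with a trace quantifier has a free time variable.

The sentences of HyperFO~\cite{FZ17} first quantify initial positions of traces and then positions on these traces. In two-sorted notation, all their trace quantifiers come first, so they belong to \hf{0}.

\begin{theorem}
\label{thm_kamp}
For every $d\ge0$, the logics \hl{d} and \hf{d} are equally expressive. For $d \ge 1$, every \fole sentence with at most $d$ distinct time variables is expressible in \hl{d}. In particular, the union of all levels is equivalent to \fole.
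\end{theorem}

The second statement follows from the first by renaming the time variables to $m_1,\ldots,m_{d-1},x$, which leaves only one local variable. The first statement is the content of the next two lemmas.

\begin{lemma}
\label{lem_tl2fo}
Every \hl{d} sentence is equivalent to a \hf{d} sentence.
\end{lemma}

\begin{proof}
Let $d\ge1$. For a local variable~$x$, put $\st_x(a_\pi)=P_a(\pi,x)$ and $\st_x(m) = (x=m)$, let $\st_x$ commute with Boolean connectives, $\exists\pi$ and $\exists m$, and put
\[
\st_x(\phi\sU\psi) \;=\; \exists y.\ x<y \wedge \st_y(\psi) \wedge \forall z.\ (x<z<y \rightarrow \st_z(\phi))
\]
with fresh local $y$ and~$z$. The case of $\sS$ is symmetric. Then $\st_x(\phi)$ says that $\phi$ holds at position~$x$, and it has no free local variable other than~$x$. Each subformula beginning with a major quantifier is itself of the form $\st_y(\phi')$. So, $\exists x.\ \first(x)\wedge\st_x(\phi)$ is as required. For $d=0$, keep the quantifier prefix and translate only the quantifier-free part in this way. \qed
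\end{proof}

For the converse, we apply Kamp's theorem once to each layer of the formula between two major quantifiers.

\begin{lemma}
\label{lem_fo2tl}
Every \hf{d} sentence is equivalent to a \hl{d} sentence.
\end{lemma}

\begin{proof}
Let $d\ge1$. By induction, we translate each \hf{d} formula~$\theta$ with at most one free local variable~$x$ into a formula $\theta^*$ that holds at position~$i$ if, and only if, $\theta$ holds for $x=i$. Global variables are read as markers. If $\theta=\exists\xi.\ \theta'$ with a major quantifier, then $\theta'$ has the same free local variables as~$\theta$, and we take $\exists\xi.\ \theta'^*$.

Otherwise, the \emph{leaves} of~$\theta$ are its maximal subformulas beginning with a major quantifier, together with the atoms outside of these that are not comparisons of two local variables. Each leaf~$\lambda$ has at most one free local variable. A quantified leaf has a translation $\lambda^*$ by the induction hypothesis. For local~$y$ and global $m,m'$, the atoms
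\[
P_a(\pi,y),\quad y=m,\quad y<m,\quad m<y,\quad P_a(\pi,m),\quad m=m',\quad m<m'
\]
are translated, in this order, to
\[
a_\pi,\quad m,\quad \sF m,\quad \sP m,\quad \Diamond(m\wedge a_\pi),\quad \Diamond(m\wedge m'),\quad \Diamond(m\wedge\sF m').
\]
Introduce a unary predicate $Q_\lambda$ for each leaf. Replace $\lambda$ by $Q_\lambda(y)$ if $y$ is its free local variable, and by $\exists y.\ Q_\lambda(y)$ if it has none. The result is an \fol formula with at most one free variable. Apply (K1) to it and substitute $\lambda^*$ for $Q_\lambda$ to obtain~$\theta^*$. This is correct because no trace variable or global variable is rebound between $\theta$ and its leaves: once $T$, $\Pi$ and $\mu$ are fixed, $Q_\lambda$ can be interpreted as the set of positions at which $\lambda^*$ holds.

Now let $d=0$. We show that each \hf{0} formula~$\theta$ without free time variables is equivalent to one built with Boolean connectives and trace quantifiers from LTL formulas evaluated at position~$0$. If $\theta$ begins with a trace quantifier, we apply the induction hypothesis to its body. Otherwise, let $\lambda_1,\ldots,\lambda_r$ be the maximal subformulas that do. They have no free time variables, so $\theta$ is equivalent to
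\[
\bigvee_{I\subseteq[r]}\Big(\theta_I \wedge \bigwedge_{i\in I}\lambda_i \wedge \bigwedge_{i\notin I}\neg\lambda_i\Big),
\]
where $\theta_I$ arises from $\theta$ by replacing $\lambda_i$ with true for $i\in I$ and with false otherwise. Each $\theta_I$ is an \fol sentence over the predicates $P_a(\pi,\cdot)$, to which (K2) applies. The induction hypothesis applies to the~$\lambda_i$. Finally, we rename trace variables apart and move their quantifiers to the front. \qed
\end{proof}


\section{The Limits of Temporal Logic}
\label{sec_limits}

Over a single trace, all levels coincide with LTL. One might hope that over sets of traces, too, some level already contains all the others. In this section, we show that no two levels coincide, that no other finite choice of modalities helps, and that this happens already in a small fragment of \fole.

\subsection{From Sentences to Circuits}
\label{subsec_circuits}

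Our circuits consist of NOT gates and of AND and OR gates with unbounded fan-in. Their inputs are variables and constants, and their \emph{size} is the number of wires.

Let $\ap=\set{a}$. A trace has \emph{horizon}~$M$ if $a$ holds at all positions $i\ge M$. A set of such traces is described by a list $t_1,\ldots,t_n$ and bits $e_1,\ldots,e_n$ that select the members of $T=\set{t_j \mid e_j=1}$. Each $t_j$ is given by its first $M$ letters, i.e., by $M$ \emph{letter bits}. The next lemma shows that the level of a sentence controls the exponent of~$M$, while its trace variables only affect the exponent of~$n$.

\begin{lemma}
\label{lem_upper}
For every \hl{d} sentence $\phi$ over $\set{a}$ there is an $s\ge1$ such that the following holds for all $n \ge 1$ and $M\ge2$, with depth and implied constants depending only on~$\phi$.
\begin{enumerate}
\item If $d\ge1$, then a bounded-depth circuit of size $O(n^s M^d\log^2 M)$ decides $T\models\phi$ from the selection bits and the letter bits.
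\item If $d=0$, then for every fixed list $t_1,\ldots,t_n$, a bounded-depth circuit of size $O(n^s)$ decides $T\models\phi$ from the selection bits.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d=0$, the quantifier-free part of $\phi$ has a fixed truth value for each tuple of traces from the list. It remains to expand each $\exists\pi$ into a disjunction over $j\in[n]$, whose $j$-th disjunct is guarded by~$e_j$, and each $\forall\pi$ dually. So, let $d\ge1$.

We first dispose of the infinite tail. There is a constant $c$ such that, for every $B\ge M$, the following holds whenever the current position and all markers are below~$B$: if a subformula $\exists m.\ \psi$ or $\psi\sU\psi'$ of $\phi$ holds, then it has a witness position below $B+c$. Indeed, by the translation in Lemma~\ref{lem_tl2fo}, being a witness is expressed by a two-sorted formula $\theta(y)$ whose time parameters are below~$B$. Let $r$ bound the quantifier rank of these formulas, and let $y,y'\ge B+2^r$. Duplicator wins the $r$-round Ehrenfeucht--Fra\"iss\'e game starting from $y$ and~$y'$ as follows. She copies all choices of traces and of positions below~$B$. From $B$ onwards, $a$ holds on all traces, so only the order matters. There, she uses that the intervals $[B,y)$ and $[B,y')$ are $r$-equivalent, as both have at least $2^r$ elements~\cite[Theorem~3.6]{Libkin04}, and that $[y,\infty)$ and $[y',\infty)$ are isomorphic. Hence $\theta(y)$ and $\theta(y')$ agree, and $c=2^r+1$ works.

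Let $s-1$ be the number of trace variables of~$\phi$, and put $B_h=M+hc$. For each subformula at depth~$h$ of the syntax tree, we compute its truth value under every assignment of list indices to the trace variables and of numbers below $B_h$ to the $d-1$ markers and the current position. These are $O(n^{s-1}M^d)$ values.

Atoms are letter bits or constants, and Boolean connectives cost $O(1)$ wires per value. A trace quantifier is expanded as above, at a cost of $O(n)$ wires per value. The quantifier $\exists m$ is a disjunction over the positions below $B_{h+1}$. Its value does not depend on the old position of~$m$, so $O(n^{s-1}M^{d-1})$ gates of fan-in $O(M)$ suffice.

For $\psi\sU\psi'$, fix one of the $O(n^{s-1}M^{d-1})$ assignments to trace variables and markers. Let $B=B_{h+1}$, and let $u_i$ and $v_i$ be the values of $\psi$ and $\psi'$ at position $i<B$. We have to compute
\[
w_i \;=\; \bigvee_{i<j<B}\Big(v_j\wedge\bigwedge_{i<l<j}u_l\Big)
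\]
for all $i<B_h$. This is a carry computation, which has bounded-depth circuits of almost linear size~\cite{CFL85}. The following simple construction is enough. For each dyadic interval $J\subseteq[0,B)$, compute
\[
A_J=\bigwedge_{l\in J}u_l \qquad\text{and}\qquad W_J=\bigvee_{j\in J}\Big(v_j\wedge\bigwedge_{l\in J,\ l<j}u_l\Big).
\]
Every interval is a disjoint union of $O(\log B)$ dyadic ones, so the inner conjunction in $W_J$ is a conjunction of $O(\log B)$ gates~$A_{J'}$. The dyadic intervals have total length $O(B\log B)$, so all this takes $O(B\log^2B)$ wires. If $J_1,J_2,\ldots$ are $O(\log B)$ dyadic intervals that partition $(i,B)$ from left to right, then $w_i=\bigvee_{p}(W_{J_p}\wedge\bigwedge_{p'<p}A_{J_{p'}})$, which takes another $O(\log^2B)$ wires for each~$i$. The construction has depth five. The operator $\sS$ is symmetric, and needs no truncation. Summing over the subformulas gives the bound. \qed
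\end{proof}

Next, we need a function that is hard for such circuits. Fix $k\ge1$ and $g\ge2$, and let $L=(8k+1)g$. Let $q\ge L$ be a power of two, let $\field$ be the field with $q$ elements, and fix distinct $\alpha_1,\ldots,\alpha_L\in\field$. Let $\mathcal{P}$ be the set of polynomials over $\field$ of degree less than~$g$, and put
\[
N=|\mathcal{P}|=q^g \qquad\text{and}\qquad V=[L]\times\field^k.
\]
A \emph{candidate} is a tuple $\omega=(f_1,\ldots,f_k)\in\mathcal{P}^k$. Its \emph{points} are the $L$ elements
\[
\omega[\ell]=(\ell,f_1(\alpha_\ell),\ldots,f_k(\alpha_\ell))\in V \qquad (\ell\in[L]).
\]
By interpolation, a candidate is determined by any $g$ of its points. For $X\subseteq V$, given by its characteristic vector, let $\rec(X)=1$ if all points of some candidate lie in~$X$, and $\rec(X)=0$ otherwise. There are $N^k$ candidates, and bounded-depth circuits cannot do much better than to try them all.

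\begin{lemma}
\label{lem_lower}
For fixed $k$, $g$ and $D$, and $q\to\infty$, circuits of depth $D$ that compute $\rec$ have size $\Omega(N^{k-1/2})$.
\end{lemma}

The proof is in the appendix. What matters is that the exponent is independent of both $D$ and~$g$, while the number of inputs is only $O(N^{k/g})$.

\subsection{No Collapse}
\label{subsec_strict}

We encode $\rec$ with one position for each pair of an index $j \in [k]$ and a polynomial, and with one trace for each point. A sentence may have many trace variables, but we choose $g$ afterwards, so that all tuples of traces together are too few to replace one time variable.

\begin{theorem}
\label{thm_strict}
For every $k\ge1$, the property $\cov_k$ is expressible in \hl{k}, but not in \hl{k-1} or \hf{k-1}. This remains true if only finite sets of traces in $(2^{\set{a}})^*\cdot\set{a}^\omega$ are considered.
\end{theorem}

\begin{proof}
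By Example~\ref{ex_levels} and Theorem~\ref{thm_kamp}, it suffices to refute that some \hl{k-1} sentence~$\phi$ agrees with $\cov_k$ on all these sets. Suppose that $\phi$ does. Take $s$ from Lemma~\ref{lem_upper}, let $g=4sk$, and let $q$ be large.

Put $M=kN$ and identify the positions below~$M$ with the pairs $(j,f)\in[k]\times\mathcal{P}$. The positions with first component~$j$ form the $j$-th \emph{block}. We use the following traces of horizon~$M$.
\begin{itemize}
\item For $j\in[k]$, the proposition $a$ holds on $t_j$ exactly outside of the $j$-th block.
\item For $v=(\ell,u_1,\ldots,u_k)\in V$, the proposition $a$ holds on $t_v$ at $(j,f)$ if, and only if, $f(\alpha_\ell)=u_j$.
\end{itemize}
For $X\subseteq V$, let $T_X=\set{t_1,\ldots,t_k}\cup\set{t_v\mid v\notin X}$.

Consider any $k$ positions. If none of them lies in the $j$-th block, then $t_j$ covers them. Otherwise, they are $(1,f_1),\ldots,(k,f_k)$ for some candidate $\omega=(f_1,\ldots,f_k)$. In this case no $t_j$ covers them, and $t_v$ covers them if, and only if, $v$ is a point of~$\omega$. So, they are left uncovered by $T_X$ exactly when all points of $\omega$ lie in~$X$. Therefore, $T_X\models\cov_k$ if, and only if, $\rec(X)=0$.

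The list of traces does not depend on $X$ and has length $n=k+Lq^k=O(N^{k/g})$, so $n^s=O(N^{1/4})$. The selection bits are constants or negated bits of~$X$. Hence, Lemma~\ref{lem_upper} yields bounded-depth circuits for $\rec$ of size
\[
O(N^{1/4}\cdot N^{k-1}\log^2N)=o(N^{k-1/2}),
\]
which contradicts Lemma~\ref{lem_lower}. \qed
\end{proof}

In particular, $\cov_k$ cannot be written with fewer than $k$ time variables. Moreover, Example~\ref{ex_levels} shows that neither KLTL, nor HyperLTL with past operators, nor their combination expresses $\cov_2$.

\subsection{No Finite Basis}
\label{subsec_basis}

Could a better choice of modalities succeed where until, since and markers fail? To answer this, we use a liberal version of the many-dimensional temporal logics of~\cite{GHR94}. An $r$-ary \emph{modality of dimension}~$d \ge 1$ is an arbitrary map $O\colon(2^{\nats^d})^r\to2^{\nats^d}$. We do not require it to be definable in any logic. A set $\mathcal{O}$ of such modalities generates the logic \tl with formulas
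\[
\phi \;::=\; a_\pi^j \mid \neg\phi \mid \phi\vee\phi \mid \exists\pi.\ \phi \mid \mathbf{E}\,\phi \mid O(\phi,\ldots,\phi) \qquad (j\in[d],\ O\in\mathcal{O}).
\]
Given $T$ and $\Pi$, each formula denotes a subset of $\nats^d$. The atom $a_\pi^j$ denotes the tuples whose $j$-th coordinate is a position where $a$ holds on $\Pi(\pi)$. Boolean connectives act pointwise, $\exists\pi$ takes the union over all traces in~$T$, and $O$ is applied to the denotations of its arguments. The formula $\mathbf{E}\,\phi$ holds everywhere if $\phi$ holds somewhere, and nowhere otherwise. A sentence is evaluated at $(0,\ldots,0)$. The atoms and $\mathbf{E}$ ensure that all $d$ coordinates are observable points in time. Up to notation, \hl{d} is a logic of this kind with finitely many modalities.

\begin{theorem}
\label{thm_nobasis}
Let $\mathcal{O}$ be a set of modalities of dimension~$d$, and assume that $\mathcal{O}$ is finite or $d=1$. If every \tl sentence, over every $\ap$, is expressible in \fole, then \tl is subsumed by \hl{k} for some~$k$, with $k=1$ if $d=1$. Hence, \tl is not expressively equivalent to \fole.
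\end{theorem}

\begin{proof}
We first show that every $O\in\mathcal{O}$, say of arity~$r$, has a first-order \emph{table}: a formula $\chi_O(x_1,\ldots,x_d)$ that defines $O(R_1,\ldots,R_r)$ in $(\nats,<,R_1,\ldots,R_r)$ for all $R_1,\ldots,R_r\subseteq\nats^d$.

Take propositions $p_{i,j}$ for $0\le i\le r$ and $j\in[d]$. For $\bar z\in\nats^d$, let $t_{i,\bar z}$ be the trace on which each $p_{i,j}$ holds exactly at position~$z_j$, and no other proposition ever holds. Given $R_1,\ldots,R_r$ and $\bar x\in\nats^d$, put $R_0=\set{\bar x}$ and $T=\set{t_{i,\bar z}\mid 0\le i\le r,\ \bar z\in R_i}$. Over~$T$, the formula $\rho_i=\exists\pi.\ \bigwedge_{j}(p_{i,j})^j_\pi$ denotes~$R_i$. Thus,
\[
T\models\mathbf{E}\,(\rho_0\wedge O(\rho_1,\ldots,\rho_r)) \quad\text{if, and only if,}\quad \bar x\in O(R_1,\ldots,R_r).
\]
By assumption, the sentence on the left is equivalent to a two-sorted sentence~$\theta$, whose variables we take to be different from $\bar x$. We eliminate the trace quantifiers of $\theta$ from the outside in. Replace $\exists\pi.\ \theta'$ by $\bigvee_{i=0}^r\exists\bar z.\ R_i(\bar z)\wedge\theta'_i$, where $\bar z$ is fresh and $R_0(\bar z)$ stands for $\bar z=\bar x$. Here, $\theta'_i$ arises from $\theta'$ by replacing each atom $P_{p_{i',j}}(\pi,y)$ in which $\pi$ is free with $y=z_j$ if $i'=i$, and with false otherwise. The result is the desired table.

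If $d=1$, then (K1) expresses every table with $\sU$ and $\sS$, and $\mathbf{E}$ is~$\Diamond$. So, \tl is subsumed by \hl{1}.

If $\mathcal{O}$ is finite, let $k\ge\max(d,2)$ bound the number of variables in its tables. We translate each formula~$\phi$ into a two-sorted formula $\phi'(x_1,\ldots,x_d)$. The atom $a^j_\pi$ becomes $P_a(\pi,x_j)$, the operator $\mathbf{E}$ becomes $\exists x_1\cdots\exists x_d$, and Boolean connectives and trace quantifiers are kept. The formula $O(\phi_1,\ldots,\phi_r)$ becomes $\chi_O$ with every $R_i(\bar y)$ replaced by $\phi_i'(\bar y)$, renaming bound variables as needed. A sentence $\phi$ is then equivalent to $\exists\bar x.\ \bigwedge_j\first(x_j)\wedge\phi'$. By induction, every subformula of this sentence has at most $k$ free time variables. Renaming bound variables from the outside in, we can thus write it with $k$ time variables. By Theorem~\ref{thm_kamp}, it is expressible in \hl{k}.

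In both cases, Theorem~\ref{thm_strict} shows that \tl does not express $\cov_{k+1}$. \qed
\end{proof}

The last step applies to any logic that translates into \fole with a bounded number of time variables. Hence, it does not help to add finitely many first-order operators that, like the knowledge operator, quantify over traces as well as over time.

\subsection{No Basis for Width Two}
\label{subsec_width}

The \emph{width} of a two-sorted formula is the largest number of free time variables in a subformula that begins with a trace quantifier. The sentences of width zero and of width at most one are those of \hf{0} and \hf{1}, so both fragments have a Kamp theorem. The sentence $\cov_k$ has width~$k$, which might suggest that each fragment of bounded width has one. This fails at the first opportunity. The witnesses are the sentences
\[
\excl_K \;=\; \exists x_1\cdots\exists x_K.\ \bigwedge_{i<i'}\neg\exists\pi.\ \big(P_a(\pi,x_i)\wedge P_a(\pi,x_{i'})\big),
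\]
which have width two.

\begin{theorem}
\label{thm_width}
For every $d\ge1$, there is a $K$ such that $\excl_K$ is not expressible in \hl{d}. Hence, no logic satisfying the hypotheses of Theorem~\ref{thm_nobasis} subsumes the sentences of width two.
\end{theorem}

\begin{proof}
Let $k=g=d+1$ and $K=k+L$, and let $q$ be large. Now $|\field^k|=N$. Put $M=KN$ and identify the positions below~$M$ with the elements of the disjoint union of $[k]\times\mathcal{P}$ and $V=[L]\times\field^k$. According to their first components, they form $k$ \emph{polynomial blocks} and $L$ \emph{point blocks}. Write the elements of $\field$ as strings of $\log_2q$ bits.

We describe a trace of horizon $M$ by the set of positions below $M$ at which $a$ holds. For $X\subseteq V$, let $T_X$ consist of the following traces.
\begin{enumerate}
\item Each of the $K$ blocks.
\item For all $j\in[k]$, $\ell\in[L]$, $b\in[\log_2q]$ and $\beta\in\set{0,1}$, the set of all $(j,f)$ such that bit $b$ of $f(\alpha_\ell)$ is~$\beta$, together with all $(\ell,u_1,\ldots,u_k)$ such that bit $b$ of $u_j$ is not~$\beta$.
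\item The union of the first polynomial block and $V\setminus X$.
\end{enumerate}
We ask when there are $K$ positions no two of which are covered by a common trace. Due to the traces of the first kind, which also cover all positions from $M$ on, there must be exactly one position in each block. Those in the polynomial blocks form a candidate~$\omega$. The traces of the second kind cover no two of the positions if, and only if, the position in the $\ell$-th point block is $\omega[\ell]$ for each~$\ell$. The last trace covers the position in the first polynomial block, so it covers no two of the positions if, and only if, those in the point blocks all lie in~$X$. Therefore, $T_X\models\excl_K$ if, and only if, $\rec(X)=1$.

There are $O(\log N)$ traces, and each letter bit is a constant or a negated bit of~$X$. If $\excl_K$ were expressible in \hl{d}, then Lemma~\ref{lem_upper} would yield bounded-depth circuits for $\rec$ of size $N^{k-1}(\log N)^{O(1)}$, contradicting Lemma~\ref{lem_lower}. \qed
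\end{proof}


\section{Conclusion and Discussion}
\label{sec_conc}

Kamp's correspondence extends from HyperLTL to all of \fole, but only level by level. Every first-order hyperproperty is expressible with until, since and some number of markers. Each additional marker adds expressive power, and no finite set of modalities removes the need for them. This settles the problem of Finkbeiner and Zimmermann, in the negative, for temporal logics with a finite basis and for all one-dimensional ones.

One case is not covered by our results: infinitely many modalities of a fixed dimension $d\ge2$. By the first step in the proof of Theorem~\ref{thm_nobasis}, the best such logic within \fole is the one with all first-order definable modalities, which corresponds to the sentences of width at most~$d$. The remaining question is thus whether the width of \fole sentences can be bounded by a constant. Theorem~\ref{thm_strict} separates widths zero, one and two. We do not know whether width three is more expressive than width two. Our method does not decide this, since a sentence of width two may use any number of time variables, so that Lemma~\ref{lem_upper} gives no fixed exponent.


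\newpage
\appendix
\section{Appendix}

This appendix proves Lemma~\ref{lem_lower}, following the method of Rossman~\cite{Rossman08} and of Li et al.~\cite{LRR17}. We plant a candidate in a random input and track which of its points each gate depends on. Some gate must depend on at least $g$ and fewer than $2g$ of them, but any given gate is very unlikely to do so.

A \emph{$\tau$-restriction} treats the variables independently, leaving each free with probability~$\tau$ and otherwise fixing it to a uniformly random bit. We use H{\aa}stad's switching lemma~\cite{Hastad86} in the following form (see~\cite[Chapter~4]{ODonnell14}). There is an absolute constant~$C$ such that, after a $\tau$-restriction, a DNF or CNF of width~$w$ has decision-tree depth at least~$t$ with probability at most $(C\tau w)^t$. It has the following standard consequence.

\begin{lemma}
\label{lem_switch}
For all $D,A\ge1$, there is a $c$ such that the following holds for all large~$q$ and all $\tau\le q^{-1/8}$. If a function has a circuit of depth at most $D$ and size at most~$q^A$, then after a $\tau$-restriction it depends on at most $c$ variables, except with probability~$q^{-A}$.
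\end{lemma}

\begin{proof}
Let $t=\lceil 24AD\rceil$, and perform the restriction as $D$ successive $\tau^{1/D}$-restrictions. Suppose that after $i-1$ of them, all gates of height at most $i-1$ have decision trees of depth less than~$t$. This is true for $i=1$. Each gate of height~$i$ then computes a DNF or CNF of width at most~$t$. After the next restriction, it has a decision tree of depth less than~$t$, except with probability $(Ct\,q^{-1/(8D)})^t\le q^{-2A}$ for large~$q$. A union bound over the at most $q^A$ gates shows that the output has such a tree at the end, except with probability $q^{-A}$. This tree reads at most $c=2^t$ variables. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem_lower}]
All implied constants depend only on $k$, $g$ and~$D$. Consider a circuit of depth $D$ and size~$S$ for $\rec$, where we may assume $S\le N^k$. Replace each gate of fan-in greater than two by a chain of binary gates. The new circuit has $O(S)$ gates, each of fan-in at most two. Each gate computes a function that still has a circuit of depth at most $D$ and size at most~$S$.

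Put $p=q^{-1/8}$ and $\sigma=q^{-1/4}$. Let $X$ contain each element of $V$ independently with probability~$p$, and let $\omega$ be an independent, uniformly random candidate. For a function $h\colon\set{0,1}^V\to\set{0,1}$ and $I\subseteq[L]$, let $h^{X,\omega,I}$ be the function of the variables $\omega[\ell]$ with $\ell\in I$ that is obtained by fixing all other variables according to~$X$. Let $\dep(h)$ be the set of those $\ell$ for which $h^{X,\omega,[L]}$ depends on $\omega[\ell]$. If $\dep(h)=I$, then $h^{X,\omega,I}$ depends on all of its variables, since it arises from $h^{X,\omega,[L]}$ by fixing irrelevant ones.

\smallskip\noindent\emph{Some gate depends on a moderate number of points.}
A candidate other than $\omega$ has at least $L-g+1=8kg+1$ points that are not points of~$\omega$. The probability that, for some such candidate, all these points lie in~$X$ is at most
\[
N^kp^{8kg+1}=q^{-1/8}.
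\]
Outside of this event, $\rec^{X,\omega,[L]}$ is the conjunction of its $L$ variables, so $\dep(\rec)=[L]$. In this case, start at the output and move to a child $h$ with $|\dep(h)|\ge g$ as long as there is one. Inputs satisfy $|\dep(h)|\le1<g$, so we stop at a gate. As $\dep$ of a gate is contained in the union of $\dep$ of its at most two children, this gate satisfies $g\le|\dep(h)|<2g$.

\smallskip\noindent\emph{A given gate is unlikely to do so.}
Fix a gate~$h$ and a set $I\subseteq[L]$ with $g\le|I|<2g$. Let $\rho$ be a random restriction, independent of~$\omega$, that treats the variables independently. It leaves a variable free with probability~$\sigma$, sets it to~$1$ with probability~$p$, and sets it to~$0$ otherwise. Let $R$ be the set of variables on which $h|_\rho$ depends.

We can generate $\rho$ by first setting each variable to~$0$ with probability $1-2p-\sigma$, and then applying a $\tau$-restriction to the others, where $\tau=\sigma/(2p+\sigma)\le q^{-1/8}$. The first step does not enlarge the circuit for~$h$. Apply Lemma~\ref{lem_switch} with $A=gk+1$, noting that $S\le q^A$ and $|V|^g=L^gq^{gk}\le q^A$ for large~$q$. We obtain
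\begin{equation}
\label{eq_moment}
\mathbb{E}\big[|R|^g\big]\le c^g+|V|^g\,q^{-A}=O(1).
\end{equation}

Let $F$ be the event that $\rho$ leaves $\omega[\ell]$ free for all $\ell\in I$. It has probability $\sigma^{|I|}$, whatever $\omega$ is. Let $X_\rho$ be the set of variables that $\rho$ sets to~$1$. Conditioned on~$F$, the candidate $\omega$ is uniform, and outside of $\set{\omega[\ell]\mid\ell\in I}$ the set $X_\rho$ is distributed like~$X$. Moreover, given $F$, the function $h^{X_\rho,\omega,I}$ arises from $h|_\rho$ by setting the other free variables to~$0$. So, if it depends on all of its variables, then these all belong to~$R$. Consequently,
\[
\Pr[\dep(h)=I]\;\le\;\Pr\big[\,\omega[\ell]\in R\text{ for all }\ell\in I \,\big|\, F\,\big]\;\le\;\sigma^{-|I|}\Pr\big[\,\omega[\ell]\in R\text{ for all }\ell\in I\,\big].
\]
Since $|I|\ge g$ and any $g$ points determine a candidate, for each fixed $\rho$ at most $|R|^g$ of the $N^k$ candidates satisfy the last condition. Furthermore, $\sigma^{-|I|}\le q^{g/2}=N^{1/2}$. Together with (\ref{eq_moment}), this gives
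\[
\Pr[\dep(h)=I]=O(N^{1/2-k}).
\]

Finally, we take a union bound over the $O(S)$ gates and the at most $2^L$ sets~$I$. It yields $1-q^{-1/8}\le O(S\cdot N^{1/2-k})$, that is, $S=\Omega(N^{k-1/2})$. \qed
\end{proof}

\end{document}
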